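\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\nb}{\bar{\mathfrak n}}
\newcommand{\cN}{\mathcal N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\pf}{\noindent{\em Proof:} }
\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}

\title{Exact sequences and graded dimensions for the principal subspaces of all standard modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the principal subspaces of the standard modules for an affine Lie algebra, with no restriction on the level or on the highest weight. We place them in a family of cyclic modules indexed by alcoves, and we show that each wall crossing gives either an equality or a short exact sequence. In every affine type this yields monomial bases and a finite set of recursions which determines all the graded dimensions. Outside type $A_{2l}^{(2)}$ we also prove the presentation that Sadowski conjectured in type $A$, and we solve the recursions: each graded dimension is a finite sum of fermionic sums, with no signs.
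\end{abstract}

\section{Introduction}

Since the work of Lepowsky and Wilson \cite{LW}, identities of Rogers--Ramanujan type have been tied to the standard modules $L(\Lambda)$ for affine Lie algebras. Feigin and Stoyanovsky \cite{FS} found the sum sides of such identities in the principal subspaces $W(\Lambda)=U(\nb)\cdot v_\Lambda$, where $\nb$ is the affinization of a maximal nilpotent subalgebra.

For $\widehat{\mathfrak{sl}(2)}$, Capparelli, Lepowsky and Milas \cite{CLM1}, \cite{CLM2} derived the Rogers--Ramanujan and Rogers--Selberg recursions from exact sequences among these spaces. Calinescu \cite{C1} treated $\widehat{\mathfrak{sl}(l+1)}$ at level $1$. Her main theorem gives exact sequences
\begin{equation}\label{cal}
0\longrightarrow W(\Lambda_j)\longrightarrow W(\Lambda_0)\longrightarrow W(\Lambda_j)\longrightarrow 0\qquad(1\le j\le l),
\end{equation}
and the resulting recursions determine the graded dimensions. This was extended to level $1$ in types $D$ and $E$ in \cite{CalLM2}, and to basic twisted modules, for example in \cite{PS}.

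Less is known in higher rank and higher level. The algebra $\widehat{\mathfrak{sl}(3)}$ is studied in \cite{C2}, \cite{FFJMM1} and \cite{S1}. For $\widehat{\mathfrak{sl}(l+1)}$, Sadowski \cite{S2} constructed sequences for certain highest weights supported on two nodes, and conjectured a presentation for all highest weights. Quasi-particle bases give positive fermionic formulas for vacuum and certain rectangular highest weights \cite{G}, \cite{Bu}, \cite{BK}, \cite{BS}, and presentations in a number of those cases \cite{S2}, \cite{BK}. For arbitrary highest weights in type $A$, the formulas of Ardonne, Kedem and Stone \cite{AKS} (see also Warnaar \cite{W}) are signed combinations of fermionic sums. They concern the variant of $W(\Lambda)$ generated by the negative root vectors, which our results also cover.

In this paper we remove the restrictions on type, level and highest weight. Let $\Lambda$ be dominant integral of level $k>0$. For a positive root $\alpha$, let $k_\alpha$ be the level of the corresponding subalgebra $\widehat{\mathfrak{sl}(2)}$, and put $k_i=k_{\alpha_i}$.

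\medskip\noindent{\bf Theorem 1} {\it Outside type $A_{2l}^{(2)}$, the annihilator of $v_\Lambda$ in $U(\nb)$ is the left ideal generated by the elements
$$x_\alpha(m)\quad(m\ge0),\qquad x_\alpha(-1)^{k_\alpha+1-\langle\Lambda,\alpha^\vee\rangle}\qquad(\alpha\in\Delta_+)$$
and by the coefficients of $\bigl(\sum_{m\le-1}x_{\alpha_i}(m)z^m\bigr)^{k_i+1}$ for $1\le i\le l$.}
\medskip

In type $A$ this is the conjecture of \cite[Section 3]{S2}.

The sequences (\ref{cal}) cannot be generalized literally, because the kernel of a natural map between two principal subspaces need not be cyclic (Remark \ref{recover}). We therefore enlarge the family. The hyperplanes on which some real coroot takes an integer value cut the space of weights of level $k$ into alcoves. To each alcove $A$ we attach a cyclic graded $U(\nb)$-module $M(A)$. Every principal subspace of level $k$ is one of these modules. Our main result is:

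\medskip\noindent{\bf Theorem 2} {\it In every affine type and at every level, let $A$ and $B$ be adjacent alcoves, with $B$ on the positive side of their common wall. Then either $M(A)=M(B)$, or there is an exact sequence
$$0\longrightarrow M(s_\gamma B)\longrightarrow M(A)\longrightarrow M(B)\longrightarrow0$$
whose first map sends the generator to $x_\gamma^{\,p}$ times the generator. The real root $\gamma$, the exponent $p$, and the criterion that separates the two cases are explicit (Section 4).}
\medskip

These sequences give monomial bases of all principal subspaces (Corollary \ref{basis}). They also give a complete set of recursions for the graded dimensions $\chi_A$ of the modules $M(A)$.

\medskip\noindent{\bf Theorem 3} {\it Up to substitutions $x_i\mapsto x_iq^{b_i}$ coming from translations, there are finitely many series $\chi_A$ at each level. They form the unique solution with constant term $1$ of the finite system of $q$-difference equations given by Theorem 2.}

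\medskip\noindent{\bf Theorem 4} {\it Outside type $A_{2l}^{(2)}$, the graded dimension of every $W(\Lambda)$ is a finite sum
$$\sum_{\pi}e^{{\rm wt}\,\pi}\sum_{m_{i,n}\ge0}q^{Q(m)}\prod_{i=1}^l\prod_{n=1}^{k_i}\frac{\bigl(x_i^{\,n}q_i^{\,a_{i,n}(\pi)}\bigr)^{m_{i,n}}}{(q_i)_{m_{i,n}}}.$$
Here $Q$ is the quadratic form of the vacuum formula, $\pi$ runs over an explicit finite set of paths, $e^{{\rm wt}\,\pi}$ is a monomial, and the $a_{i,n}(\pi)$ are explicit integers (Section 5).}
\medskip

In type $A_{2l}^{(2)}$ we prove Theorems 2 and 3, but we do not obtain an explicit list of relations or a fermionic formula.

Our proofs use Schubert varieties in place of intertwining operators. The view of $W(\Lambda)^*$ as a space of sections of a line bundle goes back to \cite{FS}, and presentations of Demazure modules by powers of root vectors go back to Joseph \cite{J}. Auxiliary modules were used for $\widehat{\mathfrak{sl}(3)}$ in \cite{FFJMM1}. Folding at walls is the mechanism of Littelmann's paths \cite{Li} and of the Lenart--Postnikov model \cite{LP}, and Feigin and Makedonskyi \cite{FM} used it to filter generalized Weyl modules. Lemma \ref{divisors} is a form of the distinction between near and far covers in \cite{LS}. Proposition \ref{lower} resembles the fermionic recursions of \cite{FFJMM2}. The feature that makes these ideas work together here is that we allow rational weights of rational level.

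Section 2 fixes notation and collects the facts we quote. Section 3 proves Theorem 1, Section 4 proves Theorems 2 and 3, and Section 5 proves Theorem 4. Type $A_{2l}^{(2)}$ is excluded until Section 6.

\section{Standard modules and Schubert varieties}

We follow \cite[Chapter 6]{K}. Fix an affine Kac--Moody algebra with null root $\delta$ and normalized form $(\cdot,\cdot)$. Deleting the node $0$ leaves a finite root system $\Delta$ with simple roots $\alpha_1,\dots,\alpha_l$. The real roots are
$$\gamma(\alpha,m)=\alpha+mr_\alpha\delta\qquad(\alpha\in\Delta,\ m\in\Z),$$
where $r_\alpha$ is the order of the twist if $\alpha$ is long, and $r_\alpha=1$ otherwise.

For fixed $\alpha$, the root spaces of the $\gamma(\pm\alpha,m)$ generate a copy of $\widehat{\mathfrak{sl}(2)}$. We write $x_\alpha(m)=x_{\gamma(\alpha,m)}$ for its element $e\otimes t^m$. The $x_\alpha(m)$ with $\alpha\in\Delta_+$ span a nilpotent Lie algebra $\nb$, which is generated by the $x_{\alpha_i}(m)$. Put $U=U(\nb)$ and $\cN=\exp\nb$.

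By a {\it weight} we mean a rational weight $\xi$, taken modulo $\delta$, of positive level $\kappa=(\xi,\delta)$. Set
$$u_\alpha=\frac{2r_\alpha}{(\alpha,\alpha)},\qquad\alpha^*=u_\alpha\alpha,\qquad\kappa_\alpha=u_\alpha\kappa,\qquad c_\gamma(\xi)=-\langle\xi,\gamma^\vee\rangle .$$
A subscript $i$ abbreviates $\alpha_i$. We have
$$c_{\gamma(\alpha,m)}(\xi)=-\langle\xi,\alpha^\vee\rangle-m\kappa_\alpha,\qquad s_\gamma\xi=\xi+c_\gamma(\xi)\gamma.$$
The $\alpha^*$ form a root system with simple roots $\alpha_i^*$. Let $T$ be its root lattice. The Weyl group contains the translations $t_\beta$ for $\beta\in T$, and
$$t_\beta\xi=\xi+\kappa\beta,\qquad t_\beta\gamma=\gamma-(\gamma,\beta)\delta,\qquad s_{\gamma(\alpha,m-1)}s_{\gamma(\alpha,m)}=t_{\alpha^*}.$$

The algebra $U$ is graded by the affine root lattice. In graded dimensions we write $e^{\nu+m\delta}=x^\nu q^{-m}$ and $x_i=x^{\alpha_i}$, and we call the height of $\nu$ the {\it charge}. Thus $t_\beta$ acts on series by $x^\nu\mapsto x^\nu q^{(\nu,\beta)}$.

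An integral weight $\mu$ is an extremal weight of a standard module. Let $v_\mu$ be the extremal vector, and put $W(\mu)=U\cdot v_\mu$. For dominant $\mu$ this is the principal subspace. The variant in \cite{AKS} corresponds to $\mu=w_0\Lambda$, where $w_0$ is the longest element of the finite Weyl group.

The walls $c_\gamma=0$ divide the half-space of positive level into open {\it chambers}. Let $C_+$ be the dominant one. For a chamber $C$, let $\rho_C$ be the weight with value $1$ on the simple coroots of $C$. For $\alpha\in\Delta_+$, let $m_\alpha(C)$ be the largest $m$ such that $\gamma(\alpha,m)$ is negative on $C$. We call $\gamma_\alpha(C)=\gamma(\alpha,m_\alpha(C))$ a {\it leading root} of $C$. On the closure $\bar C$ we have $0\le c_{\gamma_\alpha(C)}\le\kappa_\alpha$. Also $m_\alpha(C_+)=-1$ for all $\alpha$. Put
$$\ell(C)=\sum_{\alpha\in\Delta_+}m_\alpha(C).$$
A leading root $\gamma$ is a {\it cover} of $C$ if $\ell(s_\gamma C)=\ell(C)-1$.

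Fix a strictly dominant $\beta_0\in T$. For $N>0$ let $C_N=t_{N\beta_0}C_+$. Let $B_N$ be the Borel subgroup whose real roots are positive on $C_N$. The roots $\theta_i=t_{N\beta_0}\alpha_i$, $1\le i\le l$, are among its simple roots.

The torus-fixed points $[C]$ of the flag variety are indexed by the chambers. Let $\Psi_N(C)$ be the set of real roots that are positive on $C_N$ and negative on $C$, and let $\cN_N(C)$ be the corresponding unipotent group. This group is isomorphic to the cell $B_N[C]$. The closure of the cell is the Schubert variety $X_N(C)$.

Call $C$ {\it low} if all the $\theta_i$ are negative on $C$. Every chamber is low for large $N$. For low $C$,
$$\Psi_N(C)=\{\gamma(\alpha,m):\ \alpha\in\Delta_+,\ -N(\alpha,\beta_0)/r_\alpha\le m\le m_\alpha(C)\}.$$
Hence $\cN_N(C)\subset\cN$, and $\dim X_N(C)-\ell(C)$ is the same for all low chambers. Recall that reflecting $C$ in a root of $\Psi_N(C)$ lowers $\dim X_N(C)$.

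\begin{lemma}\label{covers}
Let $\gamma=\gamma_\alpha(C)$ and $\gamma'=\gamma_\alpha(s_\gamma C)=\gamma(\alpha,m_\alpha(C)-1)$. Then $\gamma$ and $\gamma'$ are both covers, of $C$ and $s_\gamma C$ respectively, if and only if $\alpha$ is simple.
\end{lemma}
\pf Taking $N$ large shows that $\ell(C)>\ell(s_\gamma C)>\ell(t_{\alpha^*}C)$. The translation $t_{\alpha^*}$ lowers each $m_{\alpha'}$ by $\langle\alpha^*,(\alpha'^*)^\vee\rangle$. So it lowers $\ell$ by twice the height of $\alpha^*$. \epf

\begin{lemma}\label{divisors}
Let $C$ be low, and let $X_N(s_\gamma C)$ be a divisor in $X_N(C)$, with $\gamma\in\Psi_N(C)$. Then either $\gamma=\theta_i$ for some $i$, or $s_\gamma C$ is low and $\gamma$ is a cover of $C$.
\end{lemma}
\pf Put $C'=s_\gamma C$, and use the Bruhat order based at $C_N$. If $C'$ is not low, then $s_{\theta_i}C'>C'$ for some $i$. Since $s_{\theta_i}C<C$, the lifting property gives $s_{\theta_i}C'\le C$. Comparing lengths gives equality, so $\gamma=\theta_i$.

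Suppose that $C'$ is low. Write $\gamma=\gamma(\alpha,m)$ and $m_1=m_\alpha(C)$. Lowness of $C'$ forces $m>-N(\alpha,\beta_0)/r_\alpha$. If $m<m_1$, then
$$s_\gamma=s_{\gamma(\alpha,m-1)}s_{\gamma(\alpha,m_1-1)}s_{\gamma(\alpha,m_1)},$$
and each of the three reflections, applied in turn to $C$, lowers the dimension. This is impossible for a divisor. So $\gamma$ is leading, and it is a cover. \epf

We quote three results.

\medskip\noindent{\bf (A)} (\cite[Sections 8.1, 8.2]{Ku}, \cite{M}; see \cite{D} for the divisor formula.) The variety $X=X_N(C)$ is projective and normal. An integral $\mu\in\bar C$ defines a line bundle $L_\mu$ on $X$, whose fibre at $b[C]$ is dual to the line $\C\,bv_\mu$. It is ample if $\mu\in C$. Its space of sections is the dual of the Demazure module spanned by $\cN_N(C)v_\mu$. Let $\sigma_\mu$ be the section dual to $v_\mu$.

A Bott--Samelson resolution $Z\to X$ is an isomorphism over the cell. The complement of the cell in $Z$ is a simple normal crossing divisor with components $Z_\gamma$, $\gamma\in\Psi_N(C)$. Put
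$$D(\xi)=\sum_{\gamma\in\Psi_N(C)}c_\gamma(\xi)Z_\gamma .$$
The pullback of $\sigma_\mu$ has divisor $D(\mu)$, and $K_Z\sim-\sum Z_\gamma-D(\rho_C)$. If $X_N(s_\gamma C)$ is a divisor in $X$, then $Z_\gamma$ is a Bott--Samelson resolution of it, with boundary components $Z_\gamma\cap Z_{\gamma'}$.

\medskip\noindent{\bf (B)} (Kawamata--Viehweg; \cite[Section 9.1]{La}.) Let $E$ be a nef and big $\mathbb Q$-divisor on a smooth projective variety $Z$. If the fractional part of $E$ has simple normal crossing support, then $H^1(Z,K_Z+\lceil E\rceil)=0$.

\medskip\noindent{\bf (C)} (\cite{FS}, \cite{CalLM1}.) For $\widehat{\mathfrak{sl}(2)}$, the annihilator in $\C[x(m):m\in\Z]$ of the highest weight vector of $L(p\Lambda_0+(k-p)\Lambda_1)$ is generated by the $x(m)$ with $m\ge0$, by $x(-1)^{p+1}$, and by the coefficients of $(\sum_{m\le-1}x(m)z^m)^{k+1}$.

\section{Principal subspaces}

Let $\xi\in\bar C$ be a weight of level $\kappa$. Let $I(\xi)$ be the left ideal of $U$ generated by:
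\begin{itemize}
\item[(R1)] $x_\alpha(m)$, for $\alpha\in\Delta_+$ and $m>m_\alpha(C)$;
\item[(R2)] $x_\gamma^{\lfloor c_\gamma(\xi)\rfloor+1}$, for the covers $\gamma$ of $C$;
\item[(R3)] the coefficients of $\bigl(\sum_{m\le m_i(C)}x_{\alpha_i}(m)z^m\bigr)^{\lfloor\kappa_i\rfloor+1}$, for $1\le i\le l$.
\end{itemize}
Put $M(\xi)=U/I(\xi)$, with its generator in degree $0$. By (R1) its homogeneous components are finite-dimensional. Let $\chi_\xi\in\C((q))[[x_1,\dots,x_l]]$ be its graded dimension. We shall see that $M(\xi)$ does not depend on the choice of $C$.

\begin{theorem}\label{pres}
For every integral weight $\mu$, the annihilator of $v_\mu$ in $U$ is $I(\mu)$. Thus $M(\mu)=W(\mu)$.
\end{theorem}

The element $x_\gamma^{c_\gamma(\mu)+1}$ annihilates $v_\mu$ for every leading root $\gamma$, whether or not it is a cover. So the case $C=C_+$ gives Theorem 1.

We work with dual spaces. Let $R$ be the span of the linear forms on $U$ that are supported in a single degree. The coproduct makes $R$ a commutative algebra, and it is a domain by the Poincar\'e--Birkhoff--Witt theorem. Its elements can be viewed as functions on $\cN$, with pointwise multiplication.

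For $y\in\nb$, the rule $(\partial_yf)(u)=f(uy)$ defines a locally nilpotent derivation of $R$. Write $\partial_\gamma$ for $\partial_{x_\gamma}$. For $f\ne0$, let $\deg_\gamma f$ be the largest $n$ with $\partial_\gamma^nf\ne0$. Define $\deg_if$ in the same way from the derivation $\sum_{m\le m_i(C)}z^m\partial_{\gamma(\alpha_i,m)}$ of $R((z^{-1}))$. By the Leibniz rule, these degrees are additive on products.

Let $R_C\subset R$ be the subalgebra killed by the $\partial_y$ with $y$ as in (R1). For low $C$, restriction maps $R_C$ onto $\C[\cN_N(C)]$. In any fixed degree this map is bijective for large $N$.

The graded dual of $M(\xi)$ is
$$F(\xi)=\{f\in R_C:\ \deg_\gamma f\le c_\gamma(\xi)\mbox{ for all covers }\gamma,\ \ \deg_if\le\kappa_i\mbox{ for all }i\}.$$
Therefore, for every integer $h>0$,
\begin{equation}\label{power}
f\in F(\xi)\iff f^h\in F(h\xi).
\end{equation}

For low $C$, put
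$$F_N(\xi)=H^0(Z,\lfloor D(\xi)\rfloor)\subset\C[\cN_N(C)].$$
If $h\xi$ is integral, then (A) shows that the following three conditions are equivalent:
\begin{equation}\label{FN}
f\in F_N(\xi);\qquad f^h\sigma_{h\xi}\mbox{ is regular on }X;\qquad f(n)^h=\varphi(nv_{h\xi})\mbox{ for a linear form }\varphi.
\end{equation}
In particular, restriction maps $F_{N+1}(\xi)$ into $F_N(\xi)$.

\begin{lemma}\label{poles}
Let $C$ be low, let $\mu\in\bar C$ be integral, and let $f\in R_C$.
\begin{enumerate}
\item Suppose that $\gamma$ is a cover, $s_\gamma C$ is low and $\deg_\gamma f\le c_\gamma(\mu)$. Then $f\sigma_\mu$ has no pole along $X_N(s_\gamma C)$.
\item Suppose that $f$ vanishes on the left ideal generated by the annihilator of $v_\mu$ in $\C[x_{\alpha_i}(m):m\in\Z]$. Then $f\sigma_\mu$ has no pole along $X_N(s_{\theta_i}C)$.
\end{enumerate}
\end{lemma}
\pf Let $C'$ be the chamber of the divisor in question. We choose an abelian subalgebra $\mathfrak a\subset\nb$ and a subgroup $\cN'\subset\cN\cap B_N$ as follows. In case (1), take $\mathfrak a=\C x_\gamma$ and $\cN'=\cN_N(C')$. In case (2), let $\mathfrak a$ be spanned by the $x_{\alpha_i}(m)$ whose roots lie in $\Psi_N(C)$. Let $\cN'\subset\cN_N(C')$ be the subgroup given by the roots with positive finite part.

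Let $Y$ be the closure of $\exp(\mathfrak a)[C]$. It contains $[C']$. Consider the action map $\psi:\cN'\times Y\to X$.

We claim that the image of $\psi$ contains the cell of $C'$. This is clear in case (1). In case (2) we have $\Psi_N(C')=s_{\theta_i}(\Psi_N(C)\setminus\{\theta_i\})$. So $\cN_N(C')=\cN'\cN''$, where the roots of $\cN''$ have finite part $-\alpha_i$. The variety $Y$ is a Schubert variety for the copy of $\widehat{\mathfrak{sl}(2)}$ attached to $\alpha_i$, so it is stable under $\cN''$. The claim follows.

Let $n\in\cN'$. In both cases the hypothesis says that the form $u\mapsto f(nu)$ on $U(\mathfrak a)$ kills the annihilator of $v_\mu$. So $f(nu)=\varphi_n(uv_\mu)$, where $\varphi_n$ is a linear form on the finite-dimensional space $U(\mathfrak a)v_\mu$ that depends polynomially on $n$. For $a\in\exp\mathfrak a$, the section $f\sigma_\mu$ takes the value $f(na)$ on the vector $nav_\mu$. Hence the $\varphi_n$ extend $\psi^*(f\sigma_\mu)$ to a regular section on all of $\cN'\times Y$.

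Suppose that $f\sigma_\mu$ had a pole along the divisor. Since $X$ is normal, the inverse of this section would be regular and zero at a general point of the divisor. Pulling back to a preimage of that point gives a contradiction. \epf

\noindent{\em Proof of Theorem \ref{pres}:} After renumbering the modes, $v_\mu$ is a highest weight vector for the copy of $\widehat{\mathfrak{sl}(2)}$ attached to $\alpha_i$. In the notation of (C), its parameters are $k=\kappa_i$ and $p=c_{\gamma_i(C)}(\mu)$. This shows that (R3) annihilates $v_\mu$, and (R1) and (R2) clearly do.

Conversely, let $f\in F(\mu)$. Each $\gamma_i(C)$ is a cover by Lemma \ref{covers}. So (C) shows that $f$ satisfies the hypothesis of Lemma \ref{poles}(2) for every $i$. By Lemmas \ref{divisors} and \ref{poles}, $f\sigma_\mu$ has no pole along any boundary divisor of $X_N(C)$. By normality it is regular on $X_N(C)$.

By (\ref{FN}), $f$ vanishes on the annihilator of $v_\mu$ in $U({\rm Lie}\,\cN_N(C))$ for all large $N$. The union of these algebras is a complement in $U$ to the left ideal generated by (R1). Hence $f$ vanishes on the whole annihilator. \epf

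\begin{proposition}\label{root}
Let $\xi\in\bar C$, and let $h\xi$ be integral. Then
\begin{align*}
F(\xi)&=\{f\in R:\ f^h\in W(h\xi)^*\}\\
&=\{f\in R_C:\ f|_{\cN_N(C)}\in F_N(\xi)\mbox{ for all large }N\},
\end{align*}
where $W(h\xi)^*\subset R$ is the graded dual. In each degree, $F(\xi)\to F_N(\xi)$ is bijective for large $N$. The module $M(\xi)$ is independent of $C$, and $\chi_{t_\beta\xi}=t_\beta\chi_\xi$.
\end{proposition}
\pf The first equality follows from (\ref{power}) and Theorem \ref{pres}. The second follows from (\ref{FN}). In a fixed degree and for large $N$, the $F_N(\xi)$ form a decreasing sequence of subspaces of a finite-dimensional component of $R_C$. This sequence stabilizes, which gives the bijectivity.

The first description of $F(\xi)$ does not involve $C$. A lift of $t_\beta$ to the group normalizes $\nb$ and carries $W(h\xi)$ to $W(ht_\beta\xi)$. This gives the last assertion. \epf

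\section{Exact sequences and recursions}

Fix a rational level $\kappa>0$. The hyperplanes $c_\gamma\in\Z$, for $\gamma$ a real root, form a locally finite arrangement in the affine space of level $\kappa$. The arrangement is stable under the Weyl group, and we call its regions {\it alcoves}. For integral $\kappa$ the hyperplanes are simply $\langle\xi,\alpha^\vee\rangle\in\Z$.

On an alcove $A$ the module $M(\xi)$ is constant. We denote it by $M(A)$, its generator by $v_A$, its graded dual by $F(A)$ and its graded dimension by $\chi_A$. Let $\bar\rho$ be the finite Weyl vector and $\varepsilon>0$ be small. For any $\xi$, passing to $\xi-\varepsilon\bar\rho$ changes none of the integer parts $\lfloor c_{\gamma(\alpha,m)}\rfloor$ with $\alpha\in\Delta_+$. So $M(\xi)=M(A)$ for the alcove $A$ containing $\xi-\varepsilon\bar\rho$. In particular, each $W(\mu)$ is some $M(A)$.

Write $A\to B$ if the alcoves $A$ and $B$ share a facet orthogonal to $\alpha\in\Delta_+$ and $\langle\cdot,\alpha^\vee\rangle$ is larger on $B$. Let $\xi$ be a rational interior point of the facet, and let $C$ be the chamber containing $B$. Put
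$$\gamma=\gamma_\alpha(C),\qquad p=c_\gamma(\xi)\in(0,\kappa_\alpha].$$
Call the crossing {\it active} if $p\in\Z$ and $\gamma$ is a cover of $C$. At integral level $p$ is always an integer. We have
$$M(A)=M(\xi),\qquad M(s_\gamma B)=M(s_\gamma\xi),$$
since in both cases the alcove lies on the negative side of the facet.

\begin{theorem}\label{main}
Let $A\to B$. If the crossing is not active, then $M(A)=M(B)$. If it is active, there is an exact sequence of $U$-modules
$$0\longrightarrow M(s_\gamma B)\longrightarrow M(A)\longrightarrow M(B)\longrightarrow0$$
with $v_{s_\gamma B}\mapsto x_\gamma^{\,p}v_A$ and $v_A\mapsto v_B$.
\end{theorem}
\pf Present both $M(A)=M(\xi)$ and $M(B)$ by means of $C$. The relations differ at most in the exponent of $x_\gamma$ in (R2). Therefore
\begin{equation}\label{kernel}
F(B)=\begin{cases}\{f\in F(\xi):\partial_\gamma^pf=0\}&\mbox{if the crossing is active,}\\ F(\xi)&\mbox{otherwise.}\end{cases}
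\end{equation}
Assume that the crossing is active. The operator $\partial_\gamma^p$ is the transpose of $u\mapsto ux_\gamma^p$. So it remains to prove that $\partial_\gamma^pF(\xi)=F(s_\gamma\xi)$.

Choose $h$ with $h\xi$ integral. Suppose that $f(n)^h=\varphi(nv_{h\xi})$ on a subgroup of $\cN$ containing $\exp\C x_\gamma$. Then $f(n\exp sx_\gamma)^h$ has degree at most $hp$ in $s$. Since $x_\gamma^{hp}v_{h\xi}$ is a nonzero multiple of $v_{hs_\gamma\xi}$, the coefficient of $s^{hp}$ gives
\begin{equation}\label{lead}
(\partial_\gamma^pf)(n)^h={\rm const}\cdot\varphi(nv_{hs_\gamma\xi}),\qquad{\rm const}\ne0 .
\end{equation}
By Proposition \ref{root}, this proves $\partial_\gamma^pF(\xi)\subset F(s_\gamma\xi)$.

For the opposite inclusion, let $g\in F(s_\gamma\xi)$ be homogeneous of degree $\nu$, and put $C'=s_\gamma C$. Take $N$ so large that:
\begin{itemize}
\item $C$ and $C'$ are low;
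\item $F(\xi)\to F_N(\xi)$ is bijective in degree $\nu+p\gamma$;
\item $R_{C'}\to\C[\cN_N(C')]$ is injective in degree $\nu$.
\end{itemize}
Since $\gamma$ is a cover, $Z_\gamma$ resolves the divisor $X_N(C')$. Put $D=\lfloor D(\xi)\rfloor$.

We first show that
\begin{equation}\label{van}
H^1(Z,D-Z_\gamma)=0.
\end{equation}
Choose $\eta$ of positive level with $c_\gamma(\eta)=0$. Let $\gamma'\in\Psi_N(C)$ with $\gamma'\neq\gamma$. If $\gamma'=\gamma(\alpha,m)$, then $m<m_\alpha(C)$, so $c_{\gamma'}(\eta)>0$. Otherwise $c_{\gamma'}(\xi)\notin\Z$, because $\xi$ is interior to the facet. Hence, for small rational $\varepsilon>0$,
$$\lceil D(\xi+\varepsilon\eta)\rceil=D+\sum_{\gamma'\ne\gamma}Z_{\gamma'} .$$
The weight $\xi+\varepsilon\eta+\rho_C$ lies in $C$, so $E=D(\xi+\varepsilon\eta+\rho_C)$ is nef and big. By (A) we have $K_Z+\lceil E\rceil\sim D-Z_\gamma$. Now (B) gives (\ref{van}).

Next we lift $g$. We have $D(h\xi)-hD=\sum_{\gamma'\ne\gamma}e_{\gamma'}Z_{\gamma'}$ with $0\le e_{\gamma'}<h$. This gives a map from $\mathcal O(D)^{\otimes h}$ to the pullback of $L_{h\xi}$. It sends $f^h$ to $f^h\sigma_{h\xi}$, and its divisor is $\sum e_{\gamma'}Z_{\gamma'}$.

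The open cell of $Z_\gamma$ is the affine space $\cN_N(C')$. On it, choose a nowhere vanishing section $\omega$ of $\mathcal O(D)$. The image of $\omega^h$ is a nonzero constant multiple of $\sigma_{hs_\gamma\xi}$. The section $g^h\sigma_{hs_\gamma\xi}$ is regular on $Z_\gamma$. So along each $Z_\gamma\cap Z_{\gamma'}$ we have
$$h\,{\rm ord}(g\omega)+e_{\gamma'}\ge0,$$
and hence ${\rm ord}(g\omega)\ge0$. Thus $g\omega$ is a regular section of $\mathcal O(D)|_{Z_\gamma}$. By (\ref{van}) it is the restriction of some $f\in H^0(Z,D)=F_N(\xi)$.

Write $f(n)^h=\varphi(nv_{h\xi})$ as in (\ref{FN}). Regard $f$ as a function on $\cN\cap B_N$ through the action of this group on the cell of $C$. Restriction to $Z_\gamma$ shows that $\varphi(nv_{hs_\gamma\xi})$ is a nonzero constant times $g(n)^h$ for $n\in\cN_N(C')$. By (\ref{lead}), after rescaling $f$ we have $\partial_\gamma^pf=g$ on $\cN_N(C')$.

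The same holds for the component of $f$ of degree $\nu+p\gamma$. This component comes from an element $\tilde f\in F(\xi)$. Both $\partial_\gamma^p\tilde f$ and $g$ lie in $F(s_\gamma\xi)\subset R_{C'}$, and they agree on $\cN_N(C')$. So they are equal. \epf

\begin{remark}\label{recover}\rm
Consider $\widehat{\mathfrak{sl}(l+1)}$ at level $1$. Let $A$ contain $\Lambda_0-\varepsilon\bar\rho$, and cross the wall $\langle\cdot,\alpha_j^\vee\rangle=0$. Then $\gamma=\alpha_j-\delta$, $p=1$ and $s_\gamma B=A+\alpha_j$. The kernel $W(\Lambda_0+\alpha_j)$ is the image of $W(\Lambda_j)$ under the lattice operator $e^{\alpha_j-\lambda_j}$ of \cite{C1}. The quotient is $W(\Lambda_j)$ by \cite[Corollary 3.1]{C1}. So Theorem \ref{main} contains the sequences (\ref{cal}).

At higher level, modules other than principal subspaces are needed. For $\widehat{\mathfrak{sl}(3)}$, Theorem 1 shows that the kernel of $W(\Lambda_0+\Lambda_2)\to W(\Lambda_1+\Lambda_2)$ is generated by $x_{\alpha_1}(-1)^2v$ and $x_{\alpha_1+\alpha_2}(-1)v$. These vectors are linearly independent and both have charge $2$. So the kernel is not cyclic.
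\end{remark}

\begin{theorem}\label{rec}
At each level $\kappa$ there are finitely many alcoves modulo $\kappa T$. The family $(\chi_A)$ is the only family in $\C((q))[[x_1,\dots,x_l]]$ with constant terms $1$ such that $\chi_{A+\kappa\beta}=t_\beta\chi_A$ for $\beta\in T$ and, whenever $A\to B$,
\begin{equation}\label{recursion}
\chi_A=\begin{cases}\chi_B+e^{p\gamma}\chi_{s_\gamma B}&\mbox{if the crossing is active,}\\ \chi_B&\mbox{otherwise.}\end{cases}
\end{equation}
\end{theorem}
\pf Finiteness holds because the arrangement is locally finite and periodic. The equations follow from Proposition \ref{root} and Theorem \ref{main}.

Suppose that two solutions differ. Let $x^\nu$ be a monomial of least charge at which they differ for some alcove, so that $\nu\ne0$. Let $b_A\in\C((q))$ be the difference of its coefficients. Since $e^{p\gamma}$ has positive charge, (\ref{recursion}) gives $b_A=b_B$ for adjacent alcoves. So $b=b_A$ is independent of $A$. Periodicity gives $b=q^{(\nu,\beta)}b$ for all $\beta\in T$. Hence $b=0$, a contradiction. \epf

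For each alcove $A$, choose a chain $A=A_0\to A_1\to\cdots$ along which every $\langle\cdot,\alpha_i^\vee\rangle$ tends to $\infty$. For instance, follow a generic ray in a strictly dominant direction. Let $\gamma_j$ and $p_j$ be the data of the crossing $A_{j-1}\to A_j$. Define sets of monomials, by induction on the charge, by
$$\mathcal B(A)=\{1\}\ \cup\bigcup_{j\ {\rm active}}\mathcal B(s_{\gamma_j}A_j)\,x_{\gamma_j}^{\,p_j}.$$

\begin{corollary}\label{basis}
The vectors $bv_A$, $b\in\mathcal B(A)$, form a basis of $M(A)$. In particular, this gives a monomial basis of every principal subspace.
\end{corollary}
\pf The kernels of the maps $M(A)\to M(A_j)$ form an increasing chain. Its union is $\nb M(A)$, because $m_\alpha\to-\infty$ along the chain of alcoves for every $\alpha$. Theorem \ref{main} identifies the successive quotients. Now use induction on the charge. \epf

\begin{remark}\label{local}\rm
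We shall use Theorem \ref{main} in the following form. Let $\xi\in C$, and let $\gamma=\gamma_\alpha(C)$ be a cover with $p=c_\gamma(\xi)\in\Z$. Suppose that for each $\alpha'\ne\alpha$ neither $c_{\gamma_{\alpha'}(C)}(\xi)$ nor $\kappa_{\alpha'}-c_{\gamma_{\alpha'}(C)}(\xi)$ is an integer. Then $x_\gamma^p$ generates a copy of $M(s_\gamma\xi)$ in $M(\xi)$. Indeed, a small move of $\xi$ that keeps $\kappa$ and $c_\gamma$ fixed brings it into the interior of a facet, and changes the relations of neither module.
\end{remark}

\section{Graded dimensions}

We solve the recursions by lowering the level. Put $q_i=q^{r_i}$ and $(q)_n=(1-q)\cdots(1-q^n)$. Fix $\kappa$, and let $S=\{i:\kappa_i\in\Z\}$.

For an alcove $A$ of level $\kappa$, choose $\xi\in A$ and a small $\varepsilon>0$, and put
$$M^-(A)=M((1-\varepsilon)\xi),\qquad a_i(A)=\lceil\langle\xi,\alpha_i^\vee\rangle\rceil .$$
The relations of $M^-(A)$ are those of $M(A)$, except that the exponent in (R3) is lowered by one for $i\in S$. Let $\chi_A^-$ be its graded dimension. For $d=\sum_{i\in S}d_i\alpha_i^*$ with all $d_i\in\Z_{\ge0}$, set
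$$E_A(d)=x^{\kappa d}q^{\kappa(d,d)/2}\prod_{i\in S}\frac{q_i^{\,d_ia_i(A)}}{(q_i)_{d_i}} .$$

\begin{proposition}\label{lower}
We have $\chi_A=\sum_dE_A(d)\,t_d\chi_A^-$.
\end{proposition}
\pf Call the right side $\tilde\chi_A$. It has constant term $1$. It is periodic, because $E_{A+\kappa\beta}(d)=t_\beta E_A(d)$ and $\chi^-_{A+\kappa\beta}=t_\beta\chi_A^-$. By Theorem \ref{rec} it suffices to verify (\ref{recursion}) for $\tilde\chi$.

Let $A\to B$, with $\xi,C,\alpha,\gamma,p$ as in Section 4. Put $A'=s_\gamma B$ and $\gamma'=\gamma_\alpha(s_\gamma C)$. For an active crossing we have $a_j(A')=a_j(A)+p\langle\alpha,\alpha_j^\vee\rangle$. Therefore
\begin{equation}\label{shift}
E_A(d)\,t_d(e^{p\gamma})=e^{p\gamma}E_{A'}(d).
\end{equation}

We begin by comparing $M^-(A)$ and $M^-(B)$. If $p=\kappa_\alpha$, the facet lies in a wall of $C$. Take a weight on this wall, close to $\xi$ and of slightly smaller level. Its module is $M^-(A)$ when presented by the chamber of $A$, and $M^-(B)$ when presented by $C$. So $M^-(A)=M^-(B)$. The same equality is clear if $p<\kappa_\alpha$ and the crossing is not active.

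Suppose that $p<\kappa_\alpha$ and the crossing is active. Apply Remark \ref{local} to a weight $\tilde\xi$ close to $\xi$, of slightly smaller level, with $c_\gamma(\tilde\xi)=p$. We obtain
\begin{equation}\label{one}
\chi_A^-=\chi_B^-+e^{p\gamma}\chi_{s_\gamma\tilde\xi}.
\end{equation}
The value of $c_{\gamma'}$ is slightly below $\kappa_\alpha-p$ at $s_\gamma\tilde\xi$. It is slightly above $\kappa_\alpha-p$ on $A'$ near $s_\gamma\xi$. So $M(s_\gamma\tilde\xi)=M^-(A')$, unless $\kappa_\alpha\in\Z$ and $\gamma'$ is a cover. In that case the exponent of $x_{\gamma'}$ in (R2) is lower by one. By Lemma \ref{covers}, this exception occurs exactly when $\alpha=\alpha_i$ with $i\in S$.

Case I. Assume that $\alpha$ is not of the form $\alpha_i$ with $i\in S$. Then $E_A=E_B$.

We claim that an active crossing has $p<\kappa_\alpha$. Otherwise the chamber of $A$ is adjacent to $C$, so its leading root for $\alpha$ is a cover. This cover is followed by the cover $\gamma$, so $\alpha$ is simple by Lemma \ref{covers}. As $\kappa_\alpha=p\in\Z$, this contradicts our assumption.

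It follows that the series $\chi^-$ satisfy (\ref{recursion}) for this crossing. By (\ref{shift}), so do the series $\tilde\chi$.

Case II. Assume that $\alpha=\alpha_i$ with $i\in S$. Put $n=\kappa_i$ and $a=a_i(A)=\langle\xi,\alpha^\vee\rangle$. The crossing is active, and $E_B(d)=q_i^{d_i}E_A(d)$. A direct computation gives
$$y:=e^{p\gamma+(n-p)\gamma'}=x_i^{\,n}q_i^{\,a+n}.$$
We claim that
\begin{equation}\label{two}
\chi_A^--e^{p\gamma}\chi_{A'}^-=\chi_B^--y\,t_{\alpha^*}\chi_B^- .
\end{equation}
If $p=n$, this holds because $\chi_A^-=\chi_B^-$ and $A'=t_{\alpha^*}A$.

If $p<n$, apply Remark \ref{local} to a weight close to $s_\gamma\xi$, of slightly smaller level, at which $c_{\gamma'}=n-p$. Its module is $M^-(A')$, and the quotient is $M(s_\gamma\tilde\xi)$. The kernel is $M^-(t_{\alpha^*}B)$, since $s_{\gamma'}s_\gamma=t_{\alpha^*}$ and the new leading value is slightly below $p$. Thus
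$$\chi_{A'}^-=\chi_{s_\gamma\tilde\xi}+e^{(n-p)\gamma'}t_{\alpha^*}\chi_B^-.$$
Together with (\ref{one}), this gives (\ref{two}).

From the definition of $E_A$ we have
$$E_A(d)\,t_d(y)=(1-q_i^{d_i+1})E_A(d+\alpha^*).$$
Apply $t_d$ to (\ref{two}), multiply by $E_A(d)$ and sum over $d$. Using (\ref{shift}), and shifting $d$ by $\alpha^*$ in the last term, we find
$$\tilde\chi_A-e^{p\gamma}\tilde\chi_{A'}=\sum_d\bigl(1-(1-q_i^{d_i})\bigr)E_A(d)\,t_d\chi_B^-=\tilde\chi_B .$$
This is (\ref{recursion}). \epf

Now let $\mu$ be an integral weight of level $k$, and put $k_i=u_ik$. Choose a chamber $C$ with $\mu\in\bar C$. Choose a weight $\xi$, of level $\kappa$, such that $\xi-\mu\in C$ is small. Then $\xi\in C$ and $M(\xi)=W(\mu)$.

Let $\Theta$ be the list of the $2|\Delta_+|$ positive numbers $c_{\gamma_\alpha(C)}(\xi)$ and $\kappa_\alpha-c_{\gamma_\alpha(C)}(\xi)$. Up to order, all Weyl conjugates of $\xi$ have the same list. We take $\xi$ generic in the following sense: if $0<\tau\le1$ and one entry of $\tau\Theta$ is an integer, then no other entry is an integer, and no $\tau\kappa_i$ is an integer. This excludes only finitely many hyperplanes.

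A {\it path} $\pi$ consists of numbers $1>\tau_1>\dots>\tau_s>0$, with $s\ge0$, and roots $\gamma_1,\dots,\gamma_s$. Setting $\xi_0=\xi$ and $\xi_j=s_{\gamma_j}\xi_{j-1}$, we require that
$$\gamma_j\mbox{ is a cover of the chamber of }\xi_{j-1},\qquad p_j:=\tau_jc_{\gamma_j}(\xi_{j-1})\in\Z .$$
There are finitely many paths, because each $c_{\gamma_j}(\xi_{j-1})$ is an entry of $\Theta$. With $\tau_0=1$ and $\tau_{s+1}=0$, put
$${\rm wt}\,\pi=\sum_jp_j\gamma_j,\qquad\pi(\tau)=\tau\xi_j+\sum_{j'>j}p_{j'}\gamma_{j'}\quad\mbox{for }\tau_j>\tau>\tau_{j+1}.$$
For $1\le i\le l$ and $1\le n\le k_i$, define
$$a_{i,n}(\pi)=\bigl\lceil\langle\pi(n/\kappa_i),\alpha_i^\vee\rangle\bigr\rceil .$$
Finally, let
$$Q(m)=\frac12\sum_{i,j,n,n'}(\alpha_i,\alpha_j)\min(nu_j,n'u_i)\,m_{i,n}m_{j,n'} .$$

\begin{theorem}\label{ferm}
The graded dimension of $W(\mu)$ is
$$\chi_\mu=\sum_{\pi}e^{{\rm wt}\,\pi}\sum_{m_{i,n}\ge0}q^{Q(m)}\prod_{i=1}^l\prod_{n=1}^{k_i}\frac{\bigl(x_i^{\,n}q_i^{\,a_{i,n}(\pi)}\bigr)^{m_{i,n}}}{(q_i)_{m_{i,n}}}.$$
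\end{theorem}
\pf We follow $\chi_{\tau\xi}$ as $\tau$ decreases from $1$. Write $\tau^-$ for a number slightly below $\tau$. The relations of $M(\tau\xi)$ change at two kinds of moments, which never coincide.

First, $\tau c_\gamma(\xi)$ may be an integer $p$ for a cover $\gamma$. Then Remark \ref{local} and genericity give
$$\chi_{\tau\xi}=\chi_{\tau^-\xi}+e^{p\gamma}\chi_{\tau^-s_\gamma\xi}.$$

Second, some $\tau\kappa_i$ may be an integer. By genericity we can move $\tau\xi$ at its own level into an alcove $A$, without changing its relations or the numbers $a_i$ for $i\in S$. Proposition \ref{lower} then gives
$$\chi_{\tau\xi}=\sum_dE_A(d)\,t_d\chi_{\tau^-\xi}.$$

Continue in the same way with every term. After finitely many steps all $\tau\kappa_i$ are less than $1$. The remaining modules are then one-dimensional, because (R1) and (R3) put every $x_{\alpha_i}(m)$ into the ideal.

The choices made at moments of the first kind form a path $\pi$, and they contribute $e^{{\rm wt}\,\pi}$. Let $m_{i,n}$ be the summation index $d_i$ at the moment $\tau=n/\kappa_i$, where the level is $n/u_i$. It remains to apply each $t_d$ to the factors created later.

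A later factor $e^{p_{j'}\gamma_{j'}}$ is multiplied by
$$q^{p_{j'}(\gamma_{j'},d)}=\prod_iq_i^{\,d_ip_{j'}\langle\gamma_{j'},\alpha_i^\vee\rangle}.$$
These contributions turn $a_i(A)$ into $a_{i,n}(\pi)$. A later factor $x^{\kappa'd'}$, created at a level $\kappa'$, is multiplied by $q^{\kappa'(d,d')}$. Together with the quadratic exponents in the $E_A(d)$, these contributions give
$$\frac12\sum\min(n/u_i,n'/u_j)\,(\alpha_i^*,\alpha_j^*)\,m_{i,n}m_{j,n'}=Q(m).$$
The formula follows. \epf

\begin{example}\rm
For $\mu=k\Lambda_0$, take $C=w_0C_+$. Then all $c_{\gamma_\alpha(C)}(\xi)$ are less than $1$. The only path is the empty one, and all $a_{i,n}$ vanish. We recover the vacuum formulas of \cite{G}, \cite{BK} and \cite{BS}.

For $\widehat{\mathfrak{sl}(2)}$ with $\mu=\Lambda_0$ and $C=C_+$, there are two paths. They give
$$\chi_{\Lambda_0}=\sum_{m\ge0}\frac{x^mq^{m^2+m}}{(q)_m}+xq\sum_{m\ge0}\frac{x^mq^{m^2+2m}}{(q)_m},$$
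which is the Rogers--Ramanujan recursion.

For $\widehat{\mathfrak{sl}(3)}$ with $\mu=\Lambda_1+\Lambda_2$ and $C=C_+$, three paths contribute to the coefficient of $x_1x_2$. The empty path gives $q^3/(1-q)^2$, and the single folds in $\alpha_1-\delta$ and in $\alpha_2-\delta$ each give $q^2/(1-q)$. The total is $q^2/(1-q)^2+q^2/(1-q)$. It counts the vectors $x_{\alpha_1}(a)x_{\alpha_2}(b)v_\mu$ with $a,b\le-1$ and the vectors $x_{\alpha_1+\alpha_2}(m)v_\mu$ with $m\le-2$.
\end{example}

\section{The algebras of type $A_{2l}^{(2)}$}

In this type put $r_\alpha=1$. The real roots are $\gamma(\alpha,m)=\frac12(\alpha+m\delta)$ for $\alpha$ long and $m$ odd, and $\gamma(\alpha,m)=\alpha+m\delta$ otherwise. Graded dimensions now involve $x_l^{1/2}$ and $q^{1/2}$.

The function $c_{\gamma(\alpha,m)}$ is a positive multiple of $-\langle\cdot,\alpha^\vee\rangle-m\kappa_\alpha$, so the walls are arranged as before. Hence Lemmas \ref{covers} and \ref{divisors}, the equivalences (\ref{FN}) and Lemma \ref{poles}(1) hold with the same proofs. Fact (C) is not available for the long roots, so we change the definition of $M(\xi)$.

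We {\it define} $F(\xi)$ by the two formulas of Proposition \ref{root}, which agree by (\ref{FN}). The second formula shows that $F(\xi)$ is a graded subspace independent of $h$. The first shows that it is independent of $C$ and stable under left translation by $\cN$. So its annihilator $I(\xi)$ is a left ideal, and we put $M(\xi)=U/I(\xi)$.

With this definition $M(\mu)=W(\mu)$ for integral $\mu$, and the rest of Proposition \ref{root} holds as before. For a given chamber, $F(\xi)$ depends only on the integer parts $\lfloor c_\gamma(\xi)\rfloor$, and it grows with them. So the modules $M(A)$ are defined, and the identifications made before Theorem \ref{main} remain valid.

\begin{lemma}\label{compare}
Let $\xi,\xi'\in\bar C$ have the same level, and let $f\in F(\xi)$. Then $f\in F(\xi')$ if and only if $\deg_\gamma f\le c_\gamma(\xi')$ for every cover $\gamma$ of $C$.
\end{lemma}
\pf Necessity follows from $x_\gamma^{c_\gamma(h\xi')+1}v_{h\xi'}=0$.

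For sufficiency, put $\xi''=\xi'+\varepsilon\rho_C$ with $\varepsilon>0$ rational, and let $h\xi''$ be integral. By Lemma \ref{poles}(1), $f^h\sigma_{h\xi''}$ has no pole along the divisors given by covers. Along $X_N(s_{\theta_i}C)$, the function $f$ has a pole of order at most $c_{\theta_i}(\xi)$, while $\sigma_{h\xi''}$ vanishes to order $hc_{\theta_i}(\xi'')$. Since $\xi$ and $\xi'$ have the same level,
$$c_{\theta_i}(\xi'')-c_{\theta_i}(\xi)=\langle\xi-\xi',\alpha_i^\vee\rangle+\varepsilon c_{\theta_i}(\rho_C).$$
This tends to $\infty$ with $N$.

By Lemma \ref{divisors}, $f$ therefore restricts into $F_N(\xi'')$ for all large $N$. By further restriction, the same holds for every $N$ for which $C$ is low. For fixed $N$ and small $\varepsilon$ we have $\lfloor D(\xi'')\rfloor=\lfloor D(\xi')\rfloor$. Hence $f\in F(\xi')$. \epf

\begin{theorem}
Theorems \ref{main} and \ref{rec} and Corollary \ref{basis} hold in type $A_{2l}^{(2)}$.
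\end{theorem}
\pf In their proofs, the relations (R2) and (R3) were used only to obtain (\ref{kernel}). Let $A\to B$, let $\xi$ be the point of the facet, and let $\xi'\in B$. Then $F(\xi')\subset F(\xi)$. Among the covers of $C$, only $\gamma$ can have different integer parts at $\xi$ and $\xi'$. This happens exactly when the crossing is active, and then the integer part drops from $p$ to $p-1$. So Lemma \ref{compare} gives (\ref{kernel}). \epf

\begin{thebibliography}{FFJMM2}
\bibitem[AKS]{AKS} E. Ardonne, R. Kedem and M. Stone, Fermionic characters and arbitrary highest-weight integrable $\widehat{\mathfrak{sl}}_{r+1}$-modules, arXiv:math/0504364.
\bibitem[Bu]{Bu} M. Butorac, A note on principal subspaces of the affine Lie algebras in types $B_l^{(1)}$, $C_l^{(1)}$, $F_4^{(1)}$ and $G_2^{(1)}$, arXiv:2001.10060.
\bibitem[BK]{BK} M. Butorac and S. Ko\v zi\'c, Principal subspaces for the affine Lie algebras in types $D$, $E$ and $F$, arXiv:1902.10794.
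\bibitem[BS]{BS} M. Butorac and C. Sadowski, Combinatorial bases of principal subspaces of modules for twisted affine Lie algebras of type $A_{2l-1}^{(2)}$, $D_l^{(2)}$, $E_6^{(2)}$ and $D_4^{(3)}$, arXiv:1803.06733.
\bibitem[C1]{C1} C. Calinescu, Intertwining vertex operators and certain representations of $\widehat{\mathfrak{sl}(n)}$, Commun. Contemp. Math. 10 (2008), 47--79.
\bibitem[C2]{C2} C. Calinescu, Principal subspaces of higher-level standard $\widehat{\mathfrak{sl}(3)}$-modules, J. Pure Appl. Algebra 210 (2007), 559--575.
\bibitem[CalLM1]{CalLM1} C. Calinescu, J. Lepowsky and A. Milas, Vertex-algebraic structure of the principal subspaces of certain $A_1^{(1)}$-modules, II: higher level case, arXiv:0710.1527.
\bibitem[CalLM2]{CalLM2} C. Calinescu, J. Lepowsky and A. Milas, Vertex-algebraic structure of the principal subspaces of level one modules for the untwisted affine Lie algebras of types $A,D,E$, arXiv:0908.4054.
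\bibitem[CLM1]{CLM1} S. Capparelli, J. Lepowsky and A. Milas, The Rogers--Ramanujan recursion and intertwining operators, Commun. Contemp. Math. 5 (2003), 947--966.
\bibitem[CLM2]{CLM2} S. Capparelli, J. Lepowsky and A. Milas, The Rogers--Selberg recursions, the Gordon--Andrews identities and intertwining operators, Ramanujan J. 12 (2006), 379--397.
\bibitem[D]{D} M. Demazure, D\'esingularisation des vari\'et\'es de Schubert g\'en\'eralis\'ees, Ann. Sci. \'Ecole Norm. Sup. 7 (1974), 53--88.
\bibitem[FFJMM1]{FFJMM1} B. Feigin, E. Feigin, M. Jimbo, T. Miwa and E. Mukhin, Principal $\widehat{\mathfrak{sl}}_3$ subspaces and quantum Toda Hamiltonian, arXiv:0707.1635.
\bibitem[FFJMM2]{FFJMM2} B. Feigin, E. Feigin, M. Jimbo, T. Miwa and E. Mukhin, Fermionic formulas for eigenfunctions of the difference Toda Hamiltonian, arXiv:0812.2306.
\bibitem[FM]{FM} E. Feigin and I. Makedonskyi, Generalized Weyl modules, alcove paths and Macdonald polynomials, Selecta Math. 23 (2017), 2863--2897.
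\bibitem[FS]{FS} B. Feigin and A. Stoyanovsky, Quasi-particles models for the representations of Lie algebras and geometry of flag manifold, arXiv:hep-th/9308079.
\bibitem[G]{G} G. Georgiev, Combinatorial constructions of modules for infinite-dimensional Lie algebras, I. Principal subspace, J. Pure Appl. Algebra 112 (1996), 247--286.
\bibitem[J]{J} A. Joseph, On the Demazure character formula, Ann. Sci. \'Ecole Norm. Sup. 18 (1985), 389--419.
\bibitem[K]{K} V. Kac, {\it Infinite Dimensional Lie Algebras}, 3rd ed., Cambridge University Press, 1990.
\bibitem[Ku]{Ku} S. Kumar, {\it Kac--Moody Groups, their Flag Varieties and Representation Theory}, Birkh\"auser, 2002.
\bibitem[La]{La} R. Lazarsfeld, {\it Positivity in Algebraic Geometry II}, Springer, 2004.
\bibitem[Li]{Li} P. Littelmann, A Littlewood--Richardson rule for symmetrizable Kac--Moody algebras, Invent. Math. 116 (1994), 329--346.
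\bibitem[LP]{LP} C. Lenart and A. Postnikov, Affine Weyl groups in $K$-theory and representation theory, arXiv:math/0309207.
\bibitem[LS]{LS} T. Lam and M. Shimozono, Quantum cohomology of $G/P$ and homology of affine Grassmannian, Acta Math. 204 (2010), 49--90.
\bibitem[LW]{LW} J. Lepowsky and R. Wilson, The structure of standard modules, I, Invent. Math. 77 (1984), 199--290.
\bibitem[M]{M} O. Mathieu, Formules de caract\`eres pour les alg\`ebres de Kac--Moody g\'en\'erales, Ast\'erisque 159--160 (1988).
\bibitem[PS]{PS} M. Penn and C. Sadowski, Vertex-algebraic structure of principal subspaces of the basic modules for twisted affine Kac--Moody Lie algebras of type $A_{2n-1}^{(2)}$, $D_n^{(2)}$, $E_6^{(2)}$, J. Algebra 496 (2018).
\bibitem[S1]{S1} C. Sadowski, Presentations of the principal subspaces of the higher-level standard $\widehat{\mathfrak{sl}(3)}$-modules, arXiv:1312.6412.
\bibitem[S2]{S2} C. Sadowski, Principal subspaces of higher-level standard $\widehat{\mathfrak{sl}(n)}$-modules, arXiv:1406.0095.
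\bibitem[W]{W} S. O. Warnaar, An $A_2$ Bailey tree and $A_2^{(1)}$ Rogers--Ramanujan-type identities, arXiv:2303.09069.
\end{thebibliography}

\end{document}
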